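# Minimizing the Aggregate Movements for Perimeter Coverage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to move $n$ points inside a disk to the vertices of an inscribed regular $n$-gon with minimum total distance, where both the rotation of the polygon and the assignment may be chosen. This is the min-sum barrier coverage problem of Bhattacharya et al. Only approximation algorithms were known for it, and it was open whether it is NP-hard. We solve it to within an additive error $\varepsilon$ in deterministic $n^{1+o(1)}\operatorname{polylog}(1/\varepsilon)$ time, and our algorithm also handles convex polygons. The main observation is that the optimal assignment changes at most $n-1$ times while the polygon rotates through one period. We further give an algorithm, polynomial in the input size and in $\log(1/\varepsilon)$, for covering the perimeter of an arbitrary polygonal region by sensors of any common range that move inside the region.

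## 1 Introduction

Let $K$ be the unit disk, or a polygon in the unit disk with $v$ vertices, possibly with holes. For the disk we put $v=1$. The outer boundary $B$ of $K$ is the *barrier*, and $|B|$ is its length. We are given $n$ sensors at points $p_1,\dots,p_n\in K$ and a number $\ell$ with $1/n\le \ell\le 1$. A sensor located on $B$ covers the arc of length $\ell|B|$ centered at its location. Every sensor must move to $B$ along a path in $K$, and afterwards all of $B$ must be covered. The goal is to minimize the total length of the paths. We call this problem *min-sum perimeter coverage* (MSPC) and denote its optimal value by OPT.

If $\ell=1/n$, the destinations must be equally spaced along $B$. If in addition $K$ is convex, we speak of the *convex case*. For the disk, this is the problem of forming a regular $n$-gon, introduced by Bhattacharya et al. [5]. Chen, Tan, Wang and Wu [8] left open whether it is NP-hard.

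The objective is a sum of square roots. It is not known how to compare such a sum with a rational number in polynomial time, even when the destinations are given. We therefore use the usual notion of polynomial-time solvability for such problems: find a feasible solution of cost at most $\mathrm{OPT}+\varepsilon$ in time polynomial in the input size and $\log(1/\varepsilon)$. Throughout, the input numbers are rationals of at most $b$ bits, $0<\varepsilon<1$, and
$$L=b+\log(2nv/\varepsilon).$$

We prove the following results. All algorithms are deterministic.

- The convex case is solvable in $(n^{1+o(1)}+v)\operatorname{poly}(L)$ time (Theorem 2). In particular, unless P = NP, the regular polygon problem has no NP-hardness proof with even an exponentially small gap.
- In the convex case, $n$ assignments suffice to supply an optimal assignment for every rotation (Theorem 3).
- For every $K$ and every $\ell$, MSPC is solvable in $\operatorname{poly}(n,v,L)$ time (Theorem 4).

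### 1.1 Related Work

Suppose that the sensors and the barrier lie on one line and the ranges are equal. Czyzowicz et al. [10] minimized the total movement in $O(n^2)$ time, and Andrews and Wang [3] obtained the optimal bound $O(n\log n)$. Both algorithms use the fact that the sensors keep their order. With different ranges the problem is NP-hard [10] and hard to approximate [14]. Sensors that start in the plane have no order to keep. For a segment barrier, approximation schemes were given in [9, 12].

For the regular polygon problem, Bhattacharya et al. [5] gave a $(1+\pi)$-approximation and a polynomial-time approximation scheme. Chen et al. [8] gave a 3-approximation in $O(n^2)$ time. If all sensors start on the circle, the problem was solved in $O(n^4)$ time [21] and then in $O(n^2)$ time [8]. Distributed algorithms for robots confined to the circle appear in [17]. The min-max version is solvable in $O(n\log^3 n)$ time [8]. To our knowledge, no algorithm polynomial in $n$ and $\log(1/\varepsilon)$ was known for the min-sum version.

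For a fixed rotation the problem is a Euclidean bipartite matching, which can be solved to high precision in about $n^{3/2}$ time [19]. Near-linear algorithms are known when all points are in convex position or the costs satisfy the quadrangle inequality [1, 18]. The main difficulty is the rotation. In a general one-parameter assignment problem the optimum can change $n^{\Omega(\log n)}$ times, as follows from Carstensen's bound for shortest paths [7].

The closest predecessor of Section 5 is the work of Verma and Dessouky [22]. They showed that the linear relaxation of scheduling unit-time jobs has an integral optimum when the earliness and tardiness penalties satisfy a dominance condition.

### 1.2 Our Approaches

In Section 2 we show that the distance functions of two sensors along $B$ cross at most twice, however they are shifted vertically. This *two-crossing* property takes the place of the order preserving property on the line.

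Section 3 solves the assignment problem for strictly two-crossing matrices in almost-linear time. We approximate the reduced costs by distances in a sparse graph and apply minimum-cost flow, in the spirit of cost scaling [13]. The construction uses the familiar divide-and-conquer for monotone matrices [2].

Section 4 contains the main idea. We superimpose all rotations and solve one transportation problem, in which each sensor receives the same amount of the barrier. Its solution is a noncrossing partition of the barrier. In a noncrossing partition with blocks of equal size $h$, every block meets every residue class modulo $h$; this is a standard fact about the partitions studied by Edelman [11]. Here it means that the transportation solution splits into one optimal assignment for each rotation.

Section 5 treats the general case. A parity version of the same argument shows that systematic sampling [16] rounds a fractional solution without increasing its cost. As a by-product, the problem of [3] remains polynomial when the sensors have arbitrary weights.

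## 2 Preliminaries

### 2.1 Two-Crossing Matrices

The columns of a matrix $a$ are numbered from $0$ and ordered cyclically. For rows $i\ne j$, let $d_{ij}(t)=a_{it}-a_{jt}$. We call $a$ *two-crossing* if, for each $d=d_{ij}$ and all columns $t_1<t_2<t_3<t_4$,
$$\min\{d(t_1),d(t_3)\}\le \max\{d(t_2),d(t_4)\}.\tag{1}$$
Exchanging $i$ and $j$ gives the same inequality with the roles of the odd and even indices exchanged.

We call $a$ *strictly* two-crossing if, in addition, each $d_{ij}$ takes pairwise distinct values. Both properties survive taking submatrices, positive scaling, and adding constants to rows or columns.

For a square matrix $a$, an *assignment* $M$ is a bijection between its columns and rows. We write $a(M)$ for its cost and $\operatorname{opt}(a)$ for the minimum cost. Let $\operatorname{dist}$ denote shortest-path distance in $K$.

**Lemma 1.** *Let $z_0,z_1,\dots$ be distinct points of $B$ in cyclic order. The matrix $\operatorname{dist}(p_i,z_t)$ is two-crossing. If $K$ is convex and the $p_i$ are distinct interior points, then (1) holds with strict inequality.*

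**Proof.** Join $z_{t_1}$ to $z_{t_3}$ by two shortest paths through $p_j$, and join $z_{t_2}$ to $z_{t_4}$ by two shortest paths through $p_i$. These curves lie in the topological disk bounded by $B$ and their endpoints alternate, so they meet at a point $x$.

Say that $x$ lies on the path from $p_j$ to $z_s$ and on the path from $p_i$ to $z_t$, where $s\in\{t_1,t_3\}$ and $t\in\{t_2,t_4\}$. Exchanging the tails at $x$ gives
$$\operatorname{dist}(p_i,z_s)+\operatorname{dist}(p_j,z_t)\le \operatorname{dist}(p_i,z_t)+\operatorname{dist}(p_j,z_s).$$
That is, $d_{ij}(s)\le d_{ij}(t)$, which proves (1).

In the convex setting, equality would put $x$ on all four segments joining $p_i,p_j$ to $z_s,z_t$. One of $p_i,p_j$ differs from $x$, and the ray from that point through $x$ would contain both $z_s$ and $z_t$. But a ray from an interior point meets $B$ only once. □

**Lemma 2.** *In a strictly two-crossing matrix with $m$ columns, each set $\{t:d_{ij}(t)<\lambda\}$ is a cyclic interval, and it can be found by reading $O(\log m)$ entries.*

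**Proof.** If the set were not a cyclic interval, it would alternate with its complement on four columns, contradicting (1). Hence, around the cycle, $d=d_{ij}$ increases from its minimum to its maximum and then decreases.

To locate the extremes, assume $d(0)<d(1)$, negating $d$ if necessary. The condition $d(0)\le d(t)<d(t+1)$ holds exactly for the columns before the maximum, so binary search finds the maximum. A second search finds the minimum. Two more searches, on the monotone arcs, find the required set. □

### 2.2 The Grid

Let $\gamma:\mathbb R/\mathbb Z\to B$ be the constant-speed parametrization that starts at a vertex, or at $(1,0)$ for the disk. Destinations are output as rational values of this parameter. Note that $|B|\le 8v$.

Let $h$ be the least power of two with $h\ge 100nv/\varepsilon$, and put $N=nh$. Let $\delta=2^{-C_0L}$, where $C_0$ is a sufficiently large constant. Errors of total size $O(n\delta)$ are then below $\varepsilon/2$.

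For $0\le t<N$ we use a rational point $z_t\in B$ of $O(L)$ bits that lies within distance $\delta$ of $\gamma(t/N)$ along $B$. For the disk, we use the rational parametrization of the circle. For a polygon, we replace the relative edge lengths by positive dyadic approximations summing to one, so that $z_t$ is an affine function of $t$ on each edge. The points $z_t$ are distinct and in cyclic order. After $v\operatorname{poly}(L)$ preprocessing, each of them is computable in $\operatorname{poly}(L)$ time. The grid is exponentially large and is never listed.

**Lemma 3.** *If $K$ is convex, there are a strictly two-crossing $n\times N$ integer matrix $a$ and a number $\mu>0$ such that $a_{it}/\mu=|p_iz_t|\pm O(\delta)$. The entries lie in $[0,2^{O(L)}]$, and each is computable in $\operatorname{poly}(L)$ time.*

**Proof.** Choose distinct interior points $o_1,\dots,o_n$ of $O(L)$ bits, and put $p_i'=(1-\delta)p_i+\delta o_i$. These are interior points. They are distinct, because distinct input points are at distance at least $2^{-O(b)}$. By Lemma 1, the matrix $|p_i'z_t|$ satisfies (1) strictly.

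For this matrix, each difference $d_{ij}(s)-d_{ij}(t)$ is a signed sum of four square roots of $O(L)$-bit rationals. After clearing denominators, it is an algebraic integer of degree at most 16 whose conjugates have absolute value $2^{O(L)}$. Its norm is an integer, so the difference is either zero or at least $2^{-O(L)}$ in absolute value.

Choose $\kappa=O(L)$ such that $2^{-\kappa}\le\delta$ and all nonzero differences exceed $8\cdot2^{-\kappa}$ in absolute value. Put
$$a_{it}=nN\big\lfloor 2^\kappa|p_i'z_t|\big\rfloor+it,\qquad \mu=nN2^\kappa .$$
Every nonzero difference keeps its sign, so $a$ is two-crossing. For $i\neq j$ and $s\ne t$, the difference for $a$ is congruent to $(i-j)(s-t)$ modulo $nN$, and therefore it is nonzero. □

We also need polynomial approximations of distances. By real root isolation [4], in polynomial time one can split an interval of integers according to the sign of a rational polynomial. One can also minimize the polynomial over that interval.

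**Lemma 4.** *Let $w$ be a sensor or a vertex. Let $J$ be an interval of grid indices, whose points lie on one edge if $K$ is a polygon. In $\operatorname{poly}(L)$ time we can split $J$ into intervals and find, on each of them, a polynomial in $t$ with dyadic coefficients that is within $O(\delta)$ of $|wz_t|$.*

**Proof.** We start with a polynomial $Q(t)$ that is within $\delta^2$ of the squared distance. On an edge, $|wz_t|^2$ is quadratic in $t$. On the circle, we use Taylor polynomials of degree $O(L)$ for $|w\gamma(t/N)|^2$.

Split $J$ wherever $Q$ passes one of the $O(L)$ powers of 4 between $\delta^2/4$ and $16$. On a piece with $Q\le\delta^2$, use the zero polynomial. On any other piece, $Q=4^j(1-x)$ for a fixed integer $j$, where $x$ is a polynomial in $t$ with values in $[0,3/4]$. Use the first $O(L)$ terms of the binomial series for $2^j\sqrt{1-x}$. Finally, round the coefficients to $\operatorname{poly}(L)$ bits. □

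## 3 The Fixed-Destination Case

In this section we solve the assignment problem for an $m\times m$ strictly two-crossing matrix while reading few of its entries. We assume $m\geq 2$. Time counts entry evaluations and arithmetic operations.

### 3.1 The Pivots

Let $r$ be strictly two-crossing, and let $\mathcal T$ be a balanced binary tree on the columns $1,\dots,m-1$. We identify each node with its interval of columns. Column $0$ is handled separately. Row $j$ is *below* row $i$ on a node $T$ if $r_{jt}\le r_{it}$ for all $t\in T$.

**Lemma 5.** *In $O(m\log^2m)$ time we can give each node $O(\log m)$ rows, called its pivots, and give each row $i$ a list of $O(\log^2m)$ pairs $(T,j)$, with the following properties. In each pair, $j$ is a pivot of $T$ and is below $i$ on $T$. The nodes in each list cover the columns $1,\dots,m-1$.*

**Proof.** Order the rows by their entries in column $0$, breaking ties arbitrarily, and denote this order by $\prec$. For $j\prec i$, the set $N_{ij}=\{t:r_{it}<r_{jt}\}$ avoids column $0$. By Lemma 2, it is an ordinary interval.

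We process a node $T$ together with a set $I$ of rows, starting at the root with all rows. If $T$ is a leaf, a row of $I$ with the smallest entry there serves as the pivot for all of $I$. Otherwise let $T_1,T_2$ be the left and right children of $T$, and let $s$ be the last column of $T_1$. Call a row of $I$ a *record* if its entry in column $s$ is strictly smaller than those of all earlier rows of $I$.

*The records.* For records $j\prec i$ we have $s\in N_{ij}$. Thus $N_{ij}\cap T_1$ is a suffix of $T_1$, and $N_{ij}\cap T_2$ is a possibly empty prefix of $T_2$.

We cover $T_1$ for all records by a second recursion. Consider a node $T'\subseteq T_1$ with a nonempty set $J$ of records. A leaf is handled as above. Otherwise let $s'$ be the last column of the left child of $T'$, and let $j^*$ be the first row of $J$ that minimizes the entry in column $s'$.

- If $j\prec j^*$, then $s'\in N_{j^*j}$. By the suffix property, $j^*$ is below $j$ on the right child.
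- If $j^*\prec i$, then $s'\notin N_{ij^*}$. By the suffix property, $j^*$ is below $i$ on the left child.

Make $j^*$ a pivot of both children, and give it both pairs. Every other row of $J$ receives the pair for the child just indicated and continues into the other child. We cover $T_2$ in the same way; the prefix property exchanges the two children in both conclusions.

Each record receives $O(\log m)$ pairs, and each descendant of $T$ receives at most two pivots. The records are now finished.

*The other rows.* If $i\in I$ is not a record, let $j$ be the last record before it. Then $s\notin N_{ij}$, so the interval $N_{ij}$ misses $T_1$ or $T_2$. Lemma 2 tells us which. On that child, $j$ is below $i$, so row $i$ can copy the pairs just given to $j$ inside that child. We pass $i$ to the other child in the main recursion.

Each row follows a single path in the main recursion and costs $O(\log m)$ time and pairs per node. Each node receives $O(1)$ pivots from each of its ancestors. □

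### 3.2 The Sparse Graph

**Lemma 6.** *Let $x\ge0$ be strictly two-crossing, and let $U=O(m)$ be a power of two. In $O(m\log^4m)$ time we can build an acyclic graph $H$ with integer edge costs in $[0,U]$ that has the rows as sources and the columns as sinks. The distance $\tilde x_{it}$ from row $i$ to column $t$ satisfies*
$$\min\{x_{it}/2-2,\;U\}\le\tilde x_{it}\le x_{it}.\tag{2}$$

**Proof.** Apply Lemma 5 to $x$, and create the following edges.

- For each node $T$ and each pivot $j$ of $T$, make a copy of the subtree rooted at $T$, directed downwards with zero costs. Join each leaf $t$ of the copy to column $t$ at cost $\min\{\lfloor x_{jt}\rfloor,U\}$.
- For each pair $(T,j)$ in the list of row $i$ and each $k=0,\dots,\log_2U$, consider the set $\{t\in T:x_{it}-x_{jt}<2^k\}$. By Lemma 2 it consists of at most two intervals, so it is the leaf set of $O(\log m)$ subtrees of the corresponding copy. Join row $i$ to their roots at cost $\lfloor2^{k-1}\rfloor$.
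- Join each row $i$ to column $0$ at cost $\min\{\lfloor x_{i0}\rfloor,U\}$.
- Join every row to a hub at cost $U$, and join the hub to every column at cost zero.

The size and time bounds follow from Lemma 5, and (2) is clear for column $0$.

For $t\neq0$, take a pair $(T,j)$ in the list of row $i$ with $t\in T$, and let $d=x_{it}-x_{jt}\ge0$. If $d\ge U$, the path through the hub costs at most $x_{it}$. Otherwise the least $k\geq0$ with $d<2^k$ gives a path of cost at most $d+x_{jt}=x_{it}$.

Conversely, consider a path of cost less than $U$ from $i$ to $t$. It uses some pivot $j$ and some $k$ with $x_{it}-x_{jt}<2^k$. Since $x_{jt}\ge0$, its cost is at least
$$\tfrac12(x_{it}-x_{jt})-\tfrac12+x_{jt}-1\ \ge\ x_{it}/2-2.\qquad\square$$

### 3.3 The Almost-Linear Time Algorithm

We use the following theorem of van den Brand et al. [6]. In a graph with $E$ edges whose integer demands, capacities and costs are polynomially bounded in absolute value, an exact minimum-cost flow can be found deterministically in $E^{1+o(1)}$ time.

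Give each row of $H$ unit supply, each column unit demand, and each edge capacity $m+1$. An integral optimal flow decomposes into paths, and these give an optimal assignment for $\tilde x$.

We also need dual values. Add a root with zero-cost edges to all vertices of the residual graph, and let $\phi$ be the distance from the root. To compute $\phi$, solve a second flow problem with large capacities that sends one unit from the root to every vertex. Every edge that carries this flow is tight for $\phi$, and every vertex is reachable along such edges, so a graph search recovers $\phi$. The polynomially bounded integers $y_i=-\phi(i)$ and $y'_t=\phi(t)$ satisfy
$$y_i+y_t'\le\tilde x_{it},\qquad \sum_i y_i+\sum_ty_t'=\operatorname{opt}(\tilde x).\tag{3}$$

**Theorem 1.** *Let $a$ be an $m\times m$ strictly two-crossing matrix with integer entries in $[0,C]$, where $C\geq1$. An optimal assignment can be found with $m^{1+o(1)}\log (2C)$ entry evaluations and operations on $O(\log (mC))$-bit numbers.*

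**Proof.** We maintain a matrix $r\ge0$, obtained from $a$ by subtracting stored row and column constants, and a bound $\Delta\ge\operatorname{opt}(r)$. Initially $r=a$ and $\Delta=mC$.

In each round, put $\eta=\Delta/(8m)$ and $x=r/\eta$. Apply Lemma 6 with $8m<U\le16m$. Compute an optimal assignment $M$ for $\tilde x$ and values satisfying (3).

Since $\tilde x(M)\le\operatorname{opt}(x)\le8m<U$, no entry of $\tilde x$ used by $M$ reaches $U$. Hence (2) gives
$$\operatorname{opt}(x)\le x(M)\le2\operatorname{opt}(\tilde x)+4m\le20m.\tag{4}$$

Replace $r_{it}$ by $r_{it}-\eta(y_i+y'_t)$. The new matrix is nonnegative by (2) and (3). By (3) and (4), its optimum is
$$\eta\big(\operatorname{opt}(x)-\operatorname{opt}(\tilde x)\big)\le\eta\big(\operatorname{opt}(x)/2+2m\big)\le 3\Delta/4.$$
So we may replace $\Delta$ by $3\Delta/4$.

In every round, (4) also gives $a(M)-\operatorname{opt}(a)=\eta\,(x(M)-\operatorname{opt}(x))\le 5\Delta/2$. After $O(\log(mC))$ rounds this is less than one, and then $M$ is optimal because $a$ is integral. All stored constants are dyadic numbers of $O(\log(mC))$ bits. □

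## 4 The Convex Case

Let $a$ be the matrix of Lemma 3. For $0\le\theta<h$, *rotation* $\theta$ consists of the columns $\theta+kh$ with $0\le k<n$. An assignment $M_\theta$ for this rotation sends sensor $M_\theta(k)$ to column $\theta+kh$.

### 4.1 Observations

A map $\sigma$ from the $N$ columns to the sensors is *balanced* if every sensor receives exactly $h$ columns. These columns form the *block* of the sensor. The cost of $\sigma$ is $\sum_t a_{\sigma(t),t}$. We call $\sigma$ *noncrossing* if there are no $t_1<t_2<t_3<t_4$ with $\sigma(t_1)=\sigma(t_3)\ne\sigma(t_2)=\sigma(t_4)$.

**Lemma 7.** *A balanced map of minimum cost is noncrossing, and its restriction to each rotation is a bijection.*

**Proof.** Suppose that sensor $i$ has $t_1,t_3$ and sensor $j$ has $t_2,t_4$. By (1) and strictness, some $s\in\{t_1,t_3\}$ and $t\in\{t_2,t_4\}$ satisfy $d_{ij}(t)<d_{ij}(s)$. Exchanging the owners of $s$ and $t$ lowers the cost, a contradiction.

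Now let $s<s'$ be consecutive columns of one block. Any other block with a column between $s$ and $s'$ lies entirely between them, since otherwise the two blocks would cross. The number of columns between $s$ and $s'$ is therefore a multiple of $h$, and
$$s'\equiv s+1\pmod h.$$
Thus the $h$ columns of a block have all $h$ residues. In other words, each sensor receives exactly one column of each rotation. □

**Lemma 8.** *Choose an arbitrary optimal assignment $M_\theta$ for every rotation $\theta$. Then the following hold.*

1. *There are at most $2n-2$ pairs $(\theta,k)$ with $\theta<h-1$ and $M_\theta(k)\ne M_{\theta+1}(k)$.*
2. *If $\alpha<\theta<\beta$ and $M_\alpha(k)=M_\beta(k)$, then $M_\theta(k)=M_\alpha(k)$.*

**Proof.** Together the assignments form a balanced map $\sigma$. By Lemma 7, a minimum-cost balanced map splits into one assignment per rotation, so it costs at least as much as $\sigma$. Hence $\sigma$ has minimum cost, and it is noncrossing.

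A sequence on $n$ symbols with no subsequence $i,j,i,j$ has at most $2n-1$ maximal constant runs. This is the Davenport–Schinzel bound of order two [20], and it proves (1).

For (2), consider the columns between $\alpha+kh$ and $\beta+kh$ that do not belong to sensor $M_\alpha(k)$. They form a union of whole blocks. There are fewer than $h$ of them, so there are none. □

### 4.2 The Algorithm Description and Correctness

We first compute $M_0$ and $M_{h-1}$ by Theorem 1, and then bisect the range of rotations. A recursive call has two rotations $\alpha<\beta$ whose assignments are already determined. It is given only the list
$$D=\{k:M_\alpha(k)\ne M_\beta(k)\}$$
and the values of the two assignments on $D$. It proceeds as follows.

1. If $D$ is empty, it declares $M_\theta=M_\alpha$ for all $\theta$ between $\alpha$ and $\beta$.
2. If $\beta=\alpha+1$, it reports the changes listed in $D$.
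3. Otherwise, let $\theta=\lfloor(\alpha+\beta)/2\rfloor$. It applies Theorem 1 to the rows $M_\alpha(D)$ and the columns $\theta+kh$ with $k\in D$. This defines $M_\theta$ on $D$, and outside $D$ we let $M_\theta$ agree with $M_\alpha$. It then recurses on $(\alpha,\theta)$ and $(\theta,\beta)$.

**Lemma 9.** *The algorithm determines an optimal assignment for every rotation in $n^{1+o(1)}\operatorname{poly}(L)$ time. The result is represented by $M_0$ and at most $2n-2$ changes.*

**Proof.** Assume inductively that all assignments determined so far are optimal. Extend them arbitrarily to a family of optimal assignments for all rotations. By Lemma 8(2), each member of this family between $\alpha$ and $\beta$ agrees with $M_\alpha$ outside $D$. This justifies Step 1. It also shows that the restriction in Step 3 does not lose optimality.

For the running time, apply Lemma 8(1) to the final family. The calls at one depth have ranges with disjoint interiors, and each element of a list $D$ accounts for at least one change inside its range. So the lists at one depth have total size at most $2n-2$.

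The lists of the two recursive calls are subsets of $D$ and are found in $O(|D|)$ steps. The depth is $O(\log h)=O(L)$. The bound now follows from Theorem 1. □

### 4.3 The Algorithm Implementation

It remains to select the best rotation. Let
$$F(\theta)=\sum_{k=0}^{n-1}|p_{M_\theta(k)}\,z_{\theta+kh}|.$$
Evaluating $F$ separately after every change would take quadratic time, so we maintain it as a polynomial.

Cut the columns at the reported changes, at the multiples of $h$, and at the vertices of $K$. This gives $O(n+v)$ intervals. Each of them has a single sensor and a single value of $k$. Apply Lemma 4 to each interval and substitute $t=\theta+kh$. We obtain $(n+v)\operatorname{poly}(L)$ polynomials in $\theta$, each active on an interval of rotations. At every $\theta$, exactly $n$ of them are active, and their sum is within $O(n\delta)$ of $F(\theta)$.

Sweep through the endpoints of these intervals in sorted order, adding and subtracting polynomials to maintain the sum. Its degree and coefficient lengths stay $\operatorname{poly}(L)$, because all coefficients are dyadic. Between consecutive events, minimize the sum over the integers. Output the best $\theta$ found, sending sensor $M_\theta(k)$ to $\gamma(\theta/N+k/n)$.

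**Theorem 2.** *For a disk or a convex polygon with $\ell=1/n$, a solution of cost at most $\mathrm{OPT}+\varepsilon$ can be computed deterministically in $(n^{1+o(1)}+v)\operatorname{poly}(L)$ time.*

**Proof.** The time bound follows from Lemma 9 and the sweep. The output destinations are exactly equally spaced.

Rounding the rotation of an optimal solution to the grid moves each destination by at most $|B|/N$. This adds at most $|B|/h\le\varepsilon/4$ to the cost. By Lemmas 3, 4 and 9, the output is within $O(n\delta)$ of the best grid solution. □

The discretization also gives an exact statement about all real rotations.

**Theorem 3.** *In the convex case, $[0,1/n]$ can be divided into at most $n$ closed intervals such that, on each of them, one assignment is optimal for the destinations $\gamma(\varphi+k/n)$, $0\le k<n$, for every $\varphi$ in the interval.*

**Proof.** Two different bijections differ in at least two places. By Lemma 8(1), we therefore have $M_\theta\ne M_{\theta+1}$ for at most $n-1$ values of $\theta$. So, for each $\varepsilon$, there is a division as required in which each assignment is within $O(\varepsilon)$ of optimal throughout its interval.

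Let $\varepsilon\to0$ along a subsequence on which the list of assignments is constant and the endpoints converge. The claim follows by continuity. □

**Remark.** For the disk and $n\ge5$, Theorem 2 also gives a $(1+\varepsilon)$-approximation within the same time bound, because $\mathrm{OPT}\ge2^{-O(b)}/n$. To see this, view the sensors as complex numbers and number them cyclically by their optimal destinations. Then $|p_{k+1}p_{k-1}-p_k^2|\le4\,\mathrm{OPT}$. If OPT is below a suitable $2^{-O(b)}$, all these $O(b)$-bit quantities vanish. The ratio $p_{k+1}/p_k$ is then a fixed root of unity with rational coordinates, so it is one of $\pm1,\pm \mathrm{i}$. It is also within $O(\mathrm{OPT})$ of $e^{2\pi \mathrm{i}/n}$, which forces $\mathrm{OPT}=\Omega(1/n)$.

## 5 The General Case

We now allow any region $K$ and any $\ell\ge1/n$. Two new difficulties arise. The destinations no longer depend on a single parameter, and shortest paths that share corners create ties. We therefore use (1) without strictness.

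### 5.1 Observations

Let $c$ be a two-crossing matrix with $n$ rows. A *fractional assignment* is a matrix $x\ge0$ whose rows each sum to one. Its cost is $\sum c_{it}x_{it}$. For a set $A$ of columns, let $\nu(A)=\sum_i\sum_{t\in A}x_{it}$.

Divide $[0,n)$ into consecutive half-open intervals, one of length $\nu(\{t\})$ for each column $t$. For $\varphi\in[0,1)$, let $P_\varphi$ be the multiset of columns whose intervals contain $\varphi,\varphi+1,\dots,\varphi+n-1$. Let $\operatorname{opt}(P_\varphi)$ be the minimum cost of assigning the rows bijectively to $P_\varphi$.

**Lemma 10.** *Every cyclic interval $A$ of columns contains $\lfloor\nu(A)\rfloor$ or $\lceil\nu(A)\rceil$ elements of $P_\varphi$. Moreover,*
$$\int_0^1\operatorname{opt}(P_\varphi)\,d\varphi\le\sum_{i,t} c_{it}x_{it}.\tag{5}$$

**Proof.** The first claim holds because $A$ corresponds to a half-open arc of length $\nu(A)$ in $\mathbb R/n\mathbb Z$.

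Both sides of (5) are continuous in $x$, so we may assume that all entries of $x$ are multiples of $1/g$, where $g$ is a power of two. Replace $x_{it}$ by $gx_{it}$ *tokens* that are located in column $t$ and owned by row $i$. Number the $ng$ tokens from $0$ in column order. For $\varphi\in[j/g,(j+1)/g)$, the multiset $P_\varphi$ consists of the tokens congruent to $j$ modulo $g$.

It suffices to change the owners, without increasing the cost, so that each row owns one token of each residue. We use induction on $g$; the case $g=1$ is trivial.

Place the tokens in order at distinct points of a circle. Pair up the tokens of each row, and draw the pairs as chords. Suppose that a chord of row $i$ crosses a chord of row $j$. We can exchange an endpoint of one chord with an endpoint of the other without increasing the cost. This is clear if $i=j$, or if two such endpoints lie in the same column. In all other cases it follows from (1).

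The exchange replaces the diagonals of a convex quadrilateral by two opposite sides, so the total length of the chords decreases. After finitely many exchanges, no chords cross.

Each chord now has an even number of tokens on either side, so it joins an even token to an odd one. Every row therefore owns $g/2$ even tokens and $g/2$ odd tokens. Apply the induction hypothesis separately to the even tokens and to the odd tokens. □

There are no more distinct multisets $P_\varphi$ than columns in the support of $\nu$, since $P_\varphi$ changes only at the fractional parts of the interval endpoints. By trying all of them, we can round a fractional assignment in polynomial time without increasing its cost. The rounding preserves all integer lower and upper bounds on the mass of cyclic intervals.

This already solves a weighted version of the problem in [3]. It is a covering counterpart of the scheduling result in [22].

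**Corollary 1.** *Suppose that sensors of equal range $\rho$ lie at points $u_1,\dots,u_n$ of a line, and that sensor $i$ pays $w_i\ge0$ per unit of movement. A minimum-cost movement that covers a segment $[0,\beta]$, with $\beta\le 2\rho n$, can be computed exactly in polynomial time.*

**Proof.** Fix an optimal solution. Fix also a left-to-right sequence of sensors that covers the segment in it, and the direction in which each sensor moves. The destinations $y_i$ then solve a linear program. Its constraints compare each $y_i$ with $u_i$, bound the first destination of the sequence above by $\rho$ and the last below by $\beta-\rho$, and bound consecutive differences above by $2\rho$.

At an optimal vertex, every variable is linked to a tight bound by tight difference constraints. So we may restrict the destinations to the $O(n^2)$ points
$$\{u_1,\dots,u_n,\rho,\beta-\rho\}+2\rho\{-n,\dots,n\}.$$

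On these points the matrix $w_i|t-u_i|$ is two-crossing. Indeed, if $w_i\ge w_j$, then $d_{ij}$ is nonincreasing to the left of $u_i$ and nondecreasing to its right. Covering the segment means placing a sensor in each of $O(n^2)$ intervals of columns. Solve the linear relaxation and apply Lemma 10. □

### 5.2 The Algorithm Description and Correctness

We return to MSPC, with $c_{it}=\operatorname{dist}(p_i,z_t)$ and $\Lambda=\lfloor\ell N\rfloor$. Note that $n\Lambda\ge N$. A *cover* is a multiset of $n$ columns whose cyclic gaps are at most $\Lambda$. Equivalently, it meets every cyclic interval of $\Lambda$ columns. Every cover gives a feasible set of destinations. In this subsection, "polynomial" refers to $n$, $v$ and $L$.

**Lemma 11.** *Some cover can be assigned at cost at most $\mathrm{OPT}+\varepsilon/4+O(n\delta)$.*

**Proof.** Measure the gaps of an optimal solution in grid units, and round each gap down. Their sum decreases by an integer less than $n$. Restore this amount by adding units to gaps smaller than $\Lambda$, which is possible because $n\Lambda\ge N$. Round the first destination down as well.

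Every destination moves by at most $2n+1$ grid steps. The cost increases by at most $(2n+1)|B|/h+O(n\delta)$, and $(2n+1)|B|/h\le\varepsilon/4$. □

Next we compute piecewise polynomial functions $\hat c_{it}=c_{it}\pm O(\delta)$ of $t$, with polynomial total size. For the disk, Lemma 4 does this directly. For a polygon,
$$c_{it}=\min_w\big(\operatorname{dist}(p_i,w)+|wz_t|\big),$$
where $w$ ranges over those points among $p_i$ and the vertices that see $z_t$. The part of an edge visible from $w$ consists of $O(v)$ intervals with rational endpoints. We approximate $\operatorname{dist}(p_i,w)$ in the visibility graph, apply Lemma 4 on each visible interval, and take the lower envelope by root isolation.

The linear relaxation now has exponentially many variables. The next lemma supplies the oracle needed to solve it.

**Lemma 12.** *Let $f:\mathbb Z_N\to\mathbb Q$ be given as a piecewise polynomial. A cover that minimizes the sum of $f$ over its elements can be found in time polynomial in $n$, $L$ and the size of $f$.*

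**Proof.** Consider integer sequences $t_1,\dots,t_{n+1}$ with $t_{n+1}=t_1+N$ and $t_{k+1}-t_k\le\Lambda$. We allow negative differences. Modulo $N$, the first $n$ terms of such a sequence form a cover, and every cover arises in this way.

Cut the sequence, cyclically, into maximal *chains* in which consecutive differences equal $\Lambda$. If all differences equal $\Lambda$, the whole sequence is one chain. Any chain can be shifted by one step in either direction without violating the constraints. A chain of $q$ elements that starts at $t$ costs
$$f_q(t)=\sum_{j=0}^{q-1}f(t+j\Lambda),$$
which is again a piecewise polynomial of polynomial size.

Call $t$ a *candidate* for $q$ if it is an endpoint of a piece of $f_q$, or if it lies within distance one of a zero of the derivative of a nonconstant piece. There are polynomially many candidates, and we can compute them.

Take an optimal sequence with as few chains as possible. The start of each chain is a local minimum of the corresponding $f_q$ on the integers. If it is not a candidate, it lies inside a constant piece. We then slide the chain to the end of that piece. The cost does not change, and no chains merge on the way, because their number is minimal. After doing this for every chain, all chains start at candidates.

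Thus some optimal cover uses only columns $t+j\Lambda$, where $t$ is a candidate for some $q\leq n$ and $0\le j<q$. This is an explicit set of polynomial size. For each choice of the first column, a dynamic program over the last chosen column and the number of chosen columns finds the best cover in this set. □

We use the following form of the equivalence of optimization and separation [15, Chapter 6]. Suppose that a rational polytope has vertices of polynomial bit length, and that linear functions can be minimized over it in polynomial time. Then we can minimize a linear function over its intersection with a given affine subspace in polynomial time. We can also write the minimizer as a convex combination of polynomially many points returned by the original minimization routine.

**Theorem 4.** *For the disk and for every polygon, possibly with holes, and for every $\ell\in[1/n,1]$, a solution of MSPC of cost at most $\mathrm{OPT}+\varepsilon$ can be computed in $\operatorname{poly}(n,v,L)$ time.*

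**Proof.** A *labeled cover* is a cover whose elements are labeled by sensors, with repetitions allowed. Represent it by the point of $\mathbb Q^{n+1}$ that lists the number of uses of each sensor, followed by the total $\hat c$-cost. Let $\mathcal P$ be the convex hull of these points.

Minimizing a linear function $(\pi_1,\dots,\pi_n,\omega)$ over $\mathcal P$ amounts to applying Lemma 12 to
$$f(t)=\min_i(\pi_i+\omega\hat c_{it}).$$
This lower envelope is a piecewise polynomial of polynomial size. We can therefore minimize the last coordinate over the points of $\mathcal P$ whose first $n$ coordinates equal one, and express the minimizer as a convex combination of labeled covers.

This combination is a fractional assignment $x$ of polynomial support. Every cyclic interval of $\Lambda$ columns has mass at least one. Each ordinary assignment to a cover was a feasible point of the minimization, so by Lemma 11 the $c$-cost of $x$ is at most $\mathrm{OPT}+\varepsilon/4+O(n\delta)$.

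The matrix $c$ is two-crossing by Lemma 1. By Lemma 10, every $P_\varphi$ is a cover, and one of them can be assigned at a $c$-cost no larger than that of $x$. We solve the assignment problem with costs $\hat c$ for each of the polynomially many distinct $P_\varphi$, and output the best result. The additional error is $O(n\delta)$. □

## 6 Concluding Remarks

We have shown that the min-sum regular polygon problem can be solved to any precision in almost-linear time, and that min-sum perimeter coverage is solvable in polynomial time, in the same sense, for every polygonal region. The dependence on $n$ in Theorem 2 is optimal up to the factor $n^{o(1)}$. Apart from logarithms, that factor comes only from the minimum-cost flow algorithm.

Our results do not decide exactly whether OPT is at most a given rational number, which would require comparing sums of square roots. The proofs also use two features of the model. First, the sensors move inside $K$; Lemma 1 can fail if they start on both sides of the barrier or take shortcuts outside a nonconvex polygon. Second, every sensor moves to the barrier; if some may stay in the interior, the blocks in Lemma 7 need not have equal sizes. We leave the complexity of these variants open.
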